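\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Hereditary lowerability via separated sets]
{Hereditary Lowerability via Separated Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,T)$ be a topological dynamical system. X.~Wang recently proved that
$(X,T)$ is hereditarily lowerable if its topological entropy is finite, and
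that it is not if it carries an ergodic measure of infinite entropy. We give
short proofs of both theorems by counting separated sets. The first proof uses
only compactness and the pigeonhole principle, and applies to any compact set
of finite entropy in any system. The second rests on the
Shannon--McMillan--Breiman theorem, and produces a convergent sequence of
infinite entropy whose subsets all have entropy zero or infinity. Principal
extensions, the relative Sinai theorem and disintegration of measures are not
needed.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a topological dynamical system $(X,T)$ consists of a compact
metric space $(X,d)$ and a continuous map $T\colon X\to X$; invertibility will
play no role. The topological entropy of a set $K\subset X$ is denoted by
$h(T,K)$. One may try to reach smaller values of entropy through factors, as in
the work of Shub and Weiss \cite{SW} and Lindenstrauss \cite{Lin}, or through
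subsets. The second problem is the dynamical counterpart of finding subsets of
prescribed dimension; for upper box dimension see \cite{FWW,BEK}.

Ye and Zhang \cite{YZ} showed that the entropy of a compact set is already
carried by a countable compact subset. Huang, Ye and Zhang
\cite{HYZ2010,HYZ2014} then studied the intermediate values. They called a
system hereditarily lowerable if each compact set $K$ has compact subsets of all
entropies in $[0,h(T,K)]$. They established this property for asymptotically
$h$-expansive systems, found systems of infinite entropy in which it fails, and
left two problems open.

\begin{question}[{\cite[Question $2'$]{HYZ2014}}]\label{ques}
Can hereditary lowerability fail in a system of finite entropy?
\end{question}

\begin{conjecture}[{\cite[p.~4430]{HYZ2014}}]\label{conj}
Hereditary lowerability fails in every system that has an ergodic measure of
infinite entropy.
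\end{conjecture}

Both were settled by Wang \cite{Wang}. We reprove the two main theorems of that
paper, in the following somewhat stronger forms.

\begin{theorem}\label{thm:finite}
Let $K\subset X$ be a nonempty compact set with $h(T,K)<+\infty$. For each
$0\le h\le h(T,K)$ there is a nonempty compact set $L\subset K$ with
$h(T,L)=h$. In particular, $(X,T)$ is hereditarily lowerable whenever
$\htop(T,X)<+\infty$.
\end{theorem}

\begin{theorem}\label{thm:infinite}
Let $\mu$ be an ergodic invariant Borel probability measure with
$h_\mu(T)=+\infty$. Then there is a countable compact set $K\subset X$, with
exactly one accumulation point, such that
\[
h(T,K)=+\infty
\quad\text{and}\quad
h(T,L)\in\{0,+\infty\}\ \text{ for every }L\subset K.
\]
In particular, $(X,T)$ is not hereditarily lowerable.
\end{theorem}

The only earlier proofs of Wang's theorems known to us are those of
\cite{Wang}. There the finite-entropy theorem is first proved in dimension
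zero, from a probabilistic lemma on name trees and the theory of entropy points.
It is then transferred to general systems by a zero-dimensional principal
extension and conditional variational principles. X.~Huang and Z.~Li \cite{HL}
adapted Wang's construction to metric covers and proved hereditary lowerability
for a family of slower growth scales, including entropy dimension. They apply
Wang's tree lemma to joins of partitions, whose sizes are bounded by products
of covering numbers. Their scales absorb this loss, but the exponential rate
does not, and their theorem does not cover classical entropy.

We keep the outline of Wang's construction: finite sets shrink to a point, each
is controlled at all orbit lengths at once, and each scale is visited
infinitely often. Ordering a tree so that descendants form intervals is also an
idea from \cite{Wang}. The localization at a point goes back to \cite{YZ}; see
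also \cite{HL,FL}. The new step is Lemma~\ref{lem:split}. It suffices to control
each finite set at a number of lengths fixed in advance, and nets at these
lengths can be chained into nested partitions with no increase in cardinality.
A deterministic cutting of these partitions then replaces both the tree lemma
and the extension.

The examples in \cite[Section~3]{HYZ2014} are diagonals in products
$\prod_j(X,T^j)$. On such a diagonal, what a coarse scale sees by time $n$, a
finer scale sees by time $n/j$. Wang reproduces this effect by building
independent Bernoulli processes with the relative Sinai theorem, disintegrating
$\mu$ over a code made from them, and applying a Hamming-ball estimate on one
fibre. We obtain the same effect by choosing maximal separated sets. No result
of \cite{Wang,HL,YZ,HYZ2010,HYZ2014} is used in our proofs.

Section~\ref{sec:prelim} fixes notation and contains a gluing lemma common to
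both arguments. Theorem~\ref{thm:finite} is proved in
Section~\ref{sec:finite}, and Theorem~\ref{thm:infinite} in
Section~\ref{sec:infinite}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Topological entropy of subsets}

To avoid rounding, we allow real orbit lengths. For $\ell>0$ put
\[
d_\ell(x,y):=\max_{i\in\mathbb Z,\ 0\le i<\ell}d(T^ix,T^iy),
\qquad
B_\ell(x,\eps):=\{y\in X:d_\ell(x,y)\le\eps\}.
\]
A set is \emph{$(\ell,\eps)$-separated} if $d_\ell(x,y)>\eps$ for any two of its
distinct points. Let $s_\ell(E,\eps)$ be the largest cardinality of an
$(\ell,\eps)$-separated subset of $E\subset X$; it is finite by compactness.
With $\log^+u:=\log\max\{u,1\}$, set
\[
s(E,\eps):=\limsup_{\ell\to\infty}\frac1\ell\log^+s_\ell(E,\eps),
\qquad
h(T,E):=\sup_{\eps>0}s(E,\eps).
\]
Since $d_\ell=d_{\lceil\ell\rceil}$, the upper limit may be taken along the
integers. Thus $h(T,E)$ is the usual entropy of a subset, and
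$\htop(T,X)=h(T,X)$; see \cite[Chapter~7]{Walters}.

The number $s_\ell(E,\eps)$ is nondecreasing in $E$ and $\ell$, and
nonincreasing in $\eps$. It is at most $1$ if $E$ has $d_\ell$-diameter at most
$\eps$. It is subadditive in $E$, and therefore
\begin{equation}\label{eq:union}
s(E\cup E',\eps)=\max\{s(E,\eps),s(E',\eps)\}.
\end{equation}

\begin{definition}[\cite{HYZ2010}]
The system $(X,T)$ is \emph{hereditarily lowerable} if, whenever $K\subset X$ is
nonempty and compact and $0\le h\le h(T,K)$, some nonempty compact subset of $K$
has entropy $h$.
\end{definition}

\subsection{Finite sets converging to a point}

For $x\in X$ and integers $t\ge1$, write
\[
U_t(x):=B_t(x,1/t).
\]
These sets form a decreasing base of closed neighbourhoods of $x$. Estimates
like the following appear in \cite[Lemma~3.5]{Wang} and \cite[Section~5]{HL}.

\begin{lemma}\label{lem:glue}
Let $F_t\subset U_t(x)$, $t\ge1$, be finite sets. Then
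$L:=\{x\}\cup\bigcup_tF_t$ is compact and has no accumulation point other than
$x$. Moreover, let $\eps>0$ and $c\ge0$, and suppose that for all but finitely
many $t$,
\[
s_\ell(F_t,\eps)\le2e^{c\ell}\qquad\text{for every }\ell>0.
\]
Then $s(L,\eps)\le c$.
\end{lemma}

\begin{proof}
Each neighbourhood of $x$ omits only finitely many points of $L$, which gives
the first assertion. For an integer $n\ge2/\eps$, the set $U_n(x)$ has
$d_n$-diameter at most $\eps$ and contains every $F_t$ with $t\ge n$. Hence
\[
s_n(L,\eps)\le1+\sum_{t<n}s_n(F_t,\eps)\le1+C+2ne^{cn},
\]
where $C$ is the sum of the cardinalities of the exceptional sets $F_t$.
\end{proof}

\section{Lowering the entropy of a finite-entropy set}\label{sec:finite}

We first show that, up to time $n$, a set with growth rate below $D$ splits into
about $e^{(D-h)n}$ pieces with growth rate at most $h$. A separated set of about
$e^{Dn}$ points then has about $e^{hn}$ points in one piece. Gluing subsets
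found in this way proves the theorem.

\subsection{A splitting lemma}

The proof begins with the familiar device of chaining nets to obtain nested
partitions of a metric space, as in the construction of dyadic cubes
\cite{Christ}.

\begin{lemma}\label{lem:split}
Let $0<h<D$ and $\delta>0$, let $k\ge1$ be an integer, and let $Y\subset X$ be a
nonempty set with $s(Y,\delta)<D$. For all sufficiently large $n$, the set $Y$
can be partitioned into at most $1+ke^{(D-h+h/k)n}$ sets $E$, each satisfying
\[
s_\ell(E,2k\delta)\le2e^{h\ell}\qquad\text{for }0<\ell\le n.
\]
\end{lemma}

\begin{proof}
Put $m:=n/k$. For $1\le i\le k$ let $S_i$ be a maximal $(im,\delta)$-separated
subset of $Y$. If $n$ is large, then $|S_i|\le e^{Dim}$ for all these $i$. By
maximality there are maps $\pi_i\colon Y\to S_i$ with
$d_{im}(y,\pi_i(y))\le\delta$. Set
\[
f_i:=\pi_i\circ\pi_{i+1}\circ\dots\circ\pi_k\colon Y\to S_i.
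\]
Each map in this composition moves points by at most $\delta$ in the metric
$d_{im}$. So the fibres of $f_i$ have $d_{im}$-diameter at most $2k\delta$.

Order $S_1$ linearly in any way. Once $S_i$ is ordered, order $S_{i+1}$ so that
$\pi_i\colon S_{i+1}\to S_i$ is nondecreasing. Cut $S_i$ into consecutive blocks
of $q_i:=\lceil e^{h(i-1)m}\rceil$ points, the last block possibly being
shorter. Number the blocks $0,1,2,\dots$ in order, and let $g_i(y)$ be the number
of the block containing $f_i(y)$. Then
\[
0\le g_i\le|S_i|/q_i\le e^{(D-h)im+hm}\le e^{(D-h+h/k)n}.
\]
By the choice of the orders, every $g_i(y)$ is a nondecreasing function of
$f_k(y)\in S_k$. As $f_k(y)$ increases, each change in the vector
$g=(g_1,\dots,g_k)$ therefore raises the integer $g_1+\dots+g_k$. It follows
that $g$ takes at most $1+ke^{(D-h+h/k)n}$ values.

Partition $Y$ into the level sets $E$ of $g$. Given $0<\ell\le n$, choose $i$
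with $(i-1)m<\ell\le im$. Since $f_i(E)$ lies in one block, $E$ is covered by at
most $q_i\le2e^{h\ell}$ fibres of $f_i$. Each of them has $d_\ell$-diameter at
most $2k\delta$.
\end{proof}

\begin{remark}
The chaining costs a factor $2k$ in the scale, and looking at only $k$ lengths
costs $h/k$ in the exponent. Both losses are harmless, because we shall choose
first $k$, then $\delta$, and only then $n$.
\end{remark}

\subsection{Proof of the finite-entropy theorem}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
A singleton and $K$ itself realize the endpoints, so let $0<h<h(T,K)$. Choose
$\eps_0$ with $s(K,\eps_0)>h$. There is a point $x\in K$ such that
$s(K\cap U,\eps_0)=s(K,\eps_0)$ for every neighbourhood $U$ of $x$; otherwise a
finite subcover of $K$ would contradict \eqref{eq:union}. Put
\[
a(\eps):=\inf_{t\ge1}s(K\cap U_t(x),\eps),
\qquad
H:=\sup_{\eps>0}a(\eps).
\]
Then $h<H\le h(T,K)<+\infty$, and $a(1/j)\to H$ as $j\to\infty$. Let
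$(\eps_t)_{t\ge1}$ be the sequence
$1;\ 1,\frac12;\ 1,\frac12,\frac13;\ \dots$. It takes each value $1/j$
infinitely often, and $\eps_t\ge1/t$.

Fix $t\ge1$, and put $k:=t$, $\delta:=1/(2t^2)$ and $D:=H+1/t$. As
$a(\delta)<D$, there is $u\ge t$ for which $Y:=K\cap U_u(x)$ satisfies
$s(Y,\delta)<D$. For all large $n$, Lemma~\ref{lem:split} partitions $Y$ into at
most $e^{(H-h+(h+2)/t)n}$ pieces. On the other hand,
$s(Y,\eps_t)\ge a(\eps_t)$, so for arbitrarily large $n$ the set $Y$ contains an
$(n,\eps_t)$-separated set of at least $e^{(a(\eps_t)-1/t)n}$ points. Take
$n=n_t\ge t$ with both properties, and let $F_t$ be the largest intersection of
this separated set with a piece. Then $F_t\subset K\cap U_t(x)$ is
$(n_t,\eps_t)$-separated, and
\begin{gather}
\frac1{n_t}\log|F_t|\ge h-H+a(\eps_t)-\frac{h+3}{t},\label{eq:lower}\\
s_\ell(F_t,1/t)\le2e^{h\ell}\qquad\text{for }0<\ell\le n_t.\label{eq:upper}
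\end{gather}
Since $\eps_t\ge1/t$, the case $\ell=n_t$ of \eqref{eq:upper} says that
$|F_t|\le2e^{hn_t}$. Hence \eqref{eq:upper} holds for $\ell>n_t$ as well.

Let $L:=\{x\}\cup\bigcup_tF_t\subset K$. For any $\eps>0$ we have $1/t\le\eps$
for all but finitely many $t$. By \eqref{eq:upper} and Lemma~\ref{lem:glue}, $L$
is compact and $h(T,L)\le h$. Conversely, applying \eqref{eq:lower} along the
indices $t$ with $\eps_t=1/j$ gives
\[
h(T,L)\ge s(L,1/j)\ge h-H+a(1/j).
\]
The right-hand side tends to $h$ as $j\to\infty$, so $h(T,L)=h$.
\end{proof}

\begin{corollary}[\cite{Wang}]
Question~\ref{ques} has a negative answer.
\end{corollary}

\section{The obstruction from a measure of infinite entropy}\label{sec:infinite}

Let $\mu$ be ergodic with $h_\mu(T)=+\infty$. We shall find finite sets $F_t$ of
at least $e^{n_t}$ points with two features. At any fixed scale, $F_t$ looks like
a single point for a fixed fraction of the time $n_t$. Yet at a suitable scale
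$\delta_j$ all its points are distinguished by time $n_t/j$. The first feature
forces a subset of positive entropy to contain exponentially many points of
infinitely many $F_t$. The second then makes its entropy infinite.

\subsection{The measure of Bowen balls}

For a finite Borel partition $\beta$, put
$\beta_0^{n-1}:=\bigvee_{i=0}^{n-1}T^{-i}\beta$, and let $\beta_0^{n-1}(z)$ be
the atom containing $z$. We use two standard facts; see
\cite{Downarowicz,Walters}. The first is the inequality
$h_\mu(T,\alpha)\le h_\mu(T,\beta)+H_\mu(\alpha\mid\beta)$ for finite partitions
$\alpha,\beta$. The second is the Shannon--McMillan--Breiman theorem: since $\mu$
is ergodic,
\[
-\frac1n\log\mu\bigl(\beta_0^{n-1}(z)\bigr)\longrightarrow h_\mu(T,\beta)
\qquad\text{for $\mu$-a.e. }z.
\]
The next lemma is a weak form of the Brin--Katok formula \cite{BK}. We prove it
by the device in Misiurewicz's proof of the variational principle \cite{Mis}.

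\begin{lemma}\label{lem:balls}
For all $M,\eta>0$ there are $\delta,\ell_0>0$ and a Borel set $Z$ with
$\mu(Z)>1-\eta$ such that
\[
\mu\bigl(Z\cap B_\ell(y,\delta)\bigr)\le e^{-M\ell}
\qquad\text{for all }y\in X\text{ and }\ell\ge\ell_0.
\]
\end{lemma}

\begin{proof}
Take a Borel partition $\alpha=\{A_1,\dots,A_p\}$ with $h_\mu(T,\alpha)>M+2$.
Choose compact sets $C_i\subset A_i$ such that
$C_0:=X\setminus\bigcup_{i=1}^pC_i$ satisfies $\mu(C_0)\log p<1$. For
$\beta:=\{C_0,C_1,\dots,C_p\}$ we have
$H_\mu(\alpha\mid\beta)\le\mu(C_0)\log p<1$, so $h_\mu(T,\beta)>M+1$. By the
Shannon--McMillan--Breiman theorem, for large $\ell_0$ the set
\[
Z:=\bigl\{z:\mu\bigl(\beta_0^{n-1}(z)\bigr)\le e^{-(M+1)n}
\text{ for all integers }n\ge\ell_0\bigr\}
\]
has measure greater than $1-\eta$. Choose $\delta$ so small that a closed
$d$-ball of radius $\delta$ meets at most one of $C_1,\dots,C_p$, and hence at
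most two atoms of $\beta$. Let $\ell\ge\ell_0$ and $n:=\lceil\ell\rceil$. Then
$B_\ell(y,\delta)$ meets at most $2^n$ atoms of $\beta_0^{n-1}$, and therefore
$\mu(Z\cap B_\ell(y,\delta))\le2^ne^{-(M+1)n}\le e^{-M\ell}$.
\end{proof}

\subsection{Proof of the infinite-entropy theorem}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
For each $j\ge1$ apply Lemma~\ref{lem:balls} with $M=3j$ and $\eta=2^{-j-1}$,
and call the resulting scale $\delta_j$. The intersection $Z$ of the resulting
sets has $\mu(Z)\ge1/2$. For each $j$ and all large $n$,
\begin{equation}\label{eq:balls}
\mu\bigl(Z\cap B_{n/j}(y,\delta_j)\bigr)\le e^{-3n}
\qquad\text{for all }y\in X.
\end{equation}
Fix a point $x$ in the support of $\mu|_Z$. For each $j$ take a finite Borel
partition $\alpha_j$ of $X$ into sets of diameter at most $1/j$, and choose
$\tau_j>0$ with $\sum_j\tau_j\log|\alpha_j|\le1$.

We claim that for each $t\ge1$ there are an integer $n_t\ge t$ and a finite set
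$F_t\subset U_t(x)$ such that
\begin{enumerate}
\item[(i)] $F_t$ has $d_{\tau_jn_t}$-diameter at most $1/j$ for every $j\le t$;
\item[(ii)] $F_t$ is $(n_t/j,\delta_j)$-separated for every $j\le t$;
\item[(iii)] $|F_t|\ge e^{n_t}$.
\end{enumerate}
Indeed, fix $t$ and let $n$ be large. The partition
\[
\bigvee_{j\le t}\ \bigvee_{0\le i<\tau_jn}T^{-i}\alpha_j
\]
has at most $|\alpha_1|\cdots|\alpha_t|\,e^n$ atoms. Since
$\mu(Z\cap U_t(x))>0$, some atom meets $Z\cap U_t(x)$ in a set $W$ with
$\mu(W)\ge c_te^{-n}$, where $c_t>0$ does not depend on $n$. Among the subsets
of $W$ that are $(n/j,\delta_j)$-separated for every $j\le t$, let $F$ have the
largest cardinality. By maximality, the balls $B_{n/j}(y,\delta_j)$ with $y\in F$
and $j\le t$ cover $W$. So \eqref{eq:balls} gives
\[
c_te^{-n}\le\mu(W)\le t\,|F|\,e^{-3n}.
\]
For large $n$ this forces $|F|\ge e^n$, and we may take $n_t:=n$ and $F_t:=F$.
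Property (i) holds because $F$ lies in one atom.

By Lemma~\ref{lem:glue} and (iii), the set $K:=\{x\}\cup\bigcup_tF_t$ is
countably infinite and compact, and $x$ is its only accumulation point. For
$L\subset K$ put
\[
\gamma(L):=\limsup_{t\to\infty}\frac1{n_t}\log^+|L\cap F_t|.
\]

Suppose first that $\gamma(L)>0$. By (ii),
$s_{n_t/j}(L,\delta_j)\ge|L\cap F_t|$ for $t\ge j$. Hence
$s(L,\delta_j)\ge j\gamma(L)$ for every $j$, and $h(T,L)=+\infty$. This case
includes $L=K$, since $\gamma(K)\ge1$ by (iii).

Suppose next that $\gamma(L)=0$, and fix $j\ge1$ and $c>0$. For all large $t$ we
have $t\ge j$ and $|L\cap F_t|\le e^{c\tau_jn_t}$. For these $t$,
\[
s_\ell(L\cap F_t,1/j)\le e^{c\ell}\qquad\text{for every }\ell>0.
\]
This follows from (i) when $\ell\le\tau_jn_t$, and from the bound on
$|L\cap F_t|$ when $\ell>\tau_jn_t$. Lemma~\ref{lem:glue}, applied to the sets
$L\cap F_t$, yields $s(L,1/j)\le c$. As $j$ and $c$ were arbitrary, $h(T,L)=0$.

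Thus $h(T,K)=+\infty$ and no subset of $K$ has finite positive entropy. In
particular, $(X,T)$ is not hereditarily lowerable.
\end{proof}

\begin{corollary}[\cite{Wang}]
Conjecture~\ref{conj} holds.
\end{corollary}

\begin{remark}
The set $K$ can be found inside any given compact set $A$ with $\mu(A)>0$. It
suffices to take $\eta=2^{-j-1}\mu(A)$ at the start of the proof and to replace
$Z$ by $Z\cap A$, which then has positive measure.
\end{remark}

\end{document}
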